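\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[text={33pc,605pt},centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cov}{Cov}

\begin{document}

\title[Off-Diagonal Bounds for the Dynamic RCM]{Off-Diagonal Heat Kernel Bounds for the Dynamic Random Conductance Model: Intrinsic Distance and Sharp Exponent}
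\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{60K37; 60J35; 39A12; 82C41}
\keywords{Random conductance model, time-dependent environment, heat kernel, intrinsic distance, stochastic interface model.}

\begin{abstract}
We consider the random walk on $\Z^d$, $d\ge2$, among ergodic time-dependent conductances that are bounded neither above nor below. Under the moment condition of the quenched local limit theorem, we prove a Gaussian upper bound on the heat kernel in terms of a space-time version of the intrinsic distance. We also determine the optimal decay in the Euclidean distance. For $|y|\le t$ the heat kernel is at most $Ct^{-d/2}\exp(-c(|y|^2/t)^\gamma)$ for every $\gamma$ below an explicit exponent $\gamma_*<1$, which depends on the available moments, and this is false in general for $\gamma>\gamma_*$. Below the moment threshold, no positive $\gamma$ works and the local limit theorem can fail. The examples rest on the observation that moving symmetric conductances can carry the walk along. Under spatial mixing we recover $\gamma=1$ for $|y|\le t^{1-\eps}$. As an application we obtain uniform asymptotics for the two-point function of the Ginzburg-Landau $\nabla\phi$ model with unbounded $V''$, including at equal times.
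\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Model}
Let $d\ge2$, let $E_d$ be the set of nearest-neighbour edges of $\Z^d$, and write $|x|$ for the maximum norm. An \emph{environment} is a family $\om=\{\om_t(e)\in(0,\infty):t\in\R,\,e\in E_d\}$ that is measurable in $t$. Put
\[
\mu_t(x):=\sum_{y\sim x}\om_t(x,y),\qquad \nu_t(x):=\sum_{y\sim x}\frac1{\om_t(x,y)}.
\]
The \emph{dynamic random conductance model (RCM)} is the Markov chain $X$ with generator
\[
\cL_tf(x):=\sum_{y\sim x}\om_t(x,y)\big(f(y)-f(x)\big).
\]
Its law when started from $x$ at time $s$ is $P^\om_{s,x}$, and its heat kernel is $p^\om(s,t,x,y):=P^\om_{s,x}[X_t=y]$. The environment is sampled from a law $\PP$ with expectation $\E$.

\begin{assumption}\label{ass:erg}
The law $\PP$ is invariant and ergodic under the shifts $(\tau_{t,x}\om)_s(e):=\om_{t+s}(x+e)$, $(t,x)\in\R\times\Z^d$, and these act jointly measurably.
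\end{assumption}

\begin{assumption}\label{ass:mom}
There are $p\in(1,\infty)$ and $q\in(1,\infty]$ such that
\begin{equation}\label{eq:mom}
\E\big[\om_0(e)^p\big]<\infty,\qquad\E\big[\om_0(e)^{-q}\big]<\infty,\qquad e\in E_d,
\end{equation}
and
\begin{equation}\label{eq:pq}
p\Big(1-\frac d{2q}\Big)>1+\frac d2.
\end{equation}
For $q=\infty$ the second condition in \eqref{eq:mom} means that $\om$ is bounded below by a positive constant.
\end{assumption}

Inequality \eqref{eq:pq} is a rearrangement of the condition $\frac1{p-1}+\frac1{(p-1)q}+\frac1q<\frac2d$ used in \cite{ACDS,ACS,AT}. The walk does not explode as soon as $\E[\om_0(e)]<\infty$ \cite[Lemma~4.1]{ACDS}. Under both assumptions it satisfies a quenched invariance principle \cite{ACDS} and a quenched local limit theorem \cite[Theorem~1.4]{ACS}. The latter says that $\PP$-a.s., for all $H>0$ and $0<T_1<T_2$,
\begin{equation}\label{eq:llt}
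\lim_{n\to\infty}\ \sup_{|x|\le H}\ \sup_{t\in[T_1,T_2]}\big|n^dp^\om(0,n^2t,0,\lfloor nx\rfloor)-k_t(x)\big|=0,
\end{equation}
where $k_t$ is the transition density of a Brownian motion with a deterministic non-degenerate covariance.

\subsection{Main Results on the Off-Diagonal Decay}
The limit \eqref{eq:llt} says nothing about the rate of decay of $p^\om(0,t,0,y)$ for $|y|\gg\sqrt t$. For uniformly elliptic dynamic conductances, Gaussian-type bounds are classical \cite{GOS,DD}. For degenerate ones there are on-diagonal and near-diagonal estimates \cite{MO,ACS} and annealed results \cite{AT,DKS}; see also \cite{ACSY} for recent on-diagonal bounds with long-range jumps. For unbounded \emph{static} conductances, Gaussian upper bounds hold in the intrinsic distance
\[
d_\om(x,y):=\inf_{\text{paths }(e_i)\text{ from }x\text{ to }y}\ \sum_i1\wedge\om(e_i)^{-1/2},
\]
see \cite{BD,Folz,ADS}. This distance need not be comparable to $|x-y|$.

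Andres and Taylor \cite[Section~1.3]{AT} and Andres, Chiarini and Slowik \cite[Section~1.1]{ACS} pose two problems: to find the dynamic counterpart of $d_\om$, and to prove Gaussian bounds for unbounded time-dependent conductances. To our knowledge no quenched off-diagonal bound has been available in that setting.

We define the distance by a Hamilton--Jacobi inequality. Put $\Phi(\delta):=\delta(e^\delta-1)$ and, for $\psi:\Z^d\to\R$,
\[
\Gamma_s(\psi)(z):=\sum_{z'\sim z}\om_s(z,z')\,\Phi\big(|\psi(z')-\psi(z)|\big).
\]
Note that $\Phi(\delta)\ge\delta^2$ for $\delta\ge0$, and $\Phi(\delta)\le2\delta^2$ for $0\le\delta\le1$. For a time horizon $t>0$ let
\begin{equation}\label{eq:w}
w(s):=4\Big(1+\log\frac t{2(s\wedge(t-s))}\Big)^2,\qquad0<s<t.
\end{equation}
This weight is of order one except near the ends of $[0,t]$. It satisfies $w\ge4$ and $\int_0^tw^m\,ds=C_mt$ for every $m\ge1$.

\begin{definition}\label{def:D}
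The \emph{intrinsic action} is $\cD^\om(t,x,y):=\sup\{\psi_t(y)-\psi_0(x)\}$. The supremum runs over all $\psi:[0,t]\times\Z^d\to\R$ that are absolutely continuous in time and satisfy
\[
\partial_s\psi_s+w(s)\,\Gamma_s(\psi_s)\le0\qquad\text{on $\Z^d$, for a.e.\ }s\in(0,t).
\]
\end{definition}

The action plays the role of $d_\om(x,y)^2/t$. It is comparable to this quantity if $\om\ge1$ is static and $d_\om(x,y)\le t$, see Proposition~\ref{prop:D}.

\begin{theorem}[Intrinsic Gaussian bound]\label{thm:intr}
Suppose Assumptions~\ref{ass:erg} and~\ref{ass:mom} hold. There are a constant $C$ and an a.s.\ finite $T(\om)$ such that for all $t\ge T(\om)$ and $y\in\Z^d$,
\[
p^\om(0,t,0,y)\le C\,t^{-d/2}\exp\big(-\tfrac14\cD^\om(t,0,y)\big).
\]
\end{theorem}

For applications one wants a bound whose right-hand side does not involve $\om$. Define
\begin{equation}\label{eq:gamma}
\theta:=\frac d{2p\,(1-\frac d{2q})},\qquad\gamma_*=\gamma_*(d,p,q):=\frac{1-\theta}{1+\theta}.
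\end{equation}
Then \eqref{eq:pq} is equivalent to $0<\theta<d/(d+2)$, so that $1/(d+1)<\gamma_*<1$. For conductances bounded below, $\gamma_*=(2p-d)/(2p+d)$.

\begin{theorem}[Euclidean bound]\label{thm:eucl}
Suppose Assumptions~\ref{ass:erg} and~\ref{ass:mom} hold, and let $0<\gamma<\gamma_*$. There are constants $c,C>0$ and an a.s.\ finite $T(\om)$ such that for all $t\ge T(\om)$ and $y\in\Z^d$,
\begin{equation}\label{eq:eucl}
p^\om(0,t,0,y)\le C\,t^{-d/2}\exp\Big(-c\min\Big\{\Big(\frac{|y|^2}t\Big)^{\gamma},\,|y|\Big\}\Big).
\end{equation}
\end{theorem}

For $|y|\le t$ the minimum is attained by its first argument. Our next result shows that the exponent $\gamma_*$ and the condition \eqref{eq:pq} are both sharp.

\begin{theorem}[Optimality]\label{thm:opt}
Let $p\in(1,\infty)$ and $q\in(1,\infty]$, and suppose that the two sides of \eqref{eq:pq} are not equal. There are a law $\PP$ satisfying Assumption~\ref{ass:erg} and \eqref{eq:mom}, and numbers $K_k\to\infty$, with the following property. For $\PP$-a.e.\ $\om$ there are times $t_k\ge e^{K_k}$ such that for all large $k$ the following holds.
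\begin{enumerate}[(i)]
\item If $p(1-\frac d{2q})>1+\frac d2$, then
\[
P^\om_{0,0}\big[|X_{t_k}|\ge K_k\sqrt{t_k}\,\big]\ge\exp\big(-K_k^{2\gamma_*+o(1)}\big).
\]
In particular \eqref{eq:eucl} fails for every $\gamma>\gamma_*$, even if $c$ and $C$ may depend on $\om$.
\item If $p(1-\frac d{2q})<1+\frac d2$, then
\[
P^\om_{0,0}\big[|X_{t_k}|\ge K_k\sqrt{t_k}\,\big]\ge K_k^{-C}.
\]
In particular \eqref{eq:eucl} fails for every $\gamma>0$. Moreover, \eqref{eq:llt} fails.
\end{enumerate}
\end{theorem}

\begin{remark}
(i) The optimal exponent is therefore discontinuous. It tends to $1/(d+1)$ as $(p,q)$ approaches the boundary of the region \eqref{eq:pq} from inside, and it is zero beyond the boundary.

(ii) For static conductances, Bella and Sch\"affner \cite{BS} proved the local limit theorem under the weaker condition $1/p+1/q<2/(d-1)$. By Theorem~\ref{thm:opt}(ii), no such improvement is possible for time-dependent conductances. Non-Gaussian tails as such also occur in a static layered model \cite{DF}.

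(iii) Together, \eqref{eq:llt} and \eqref{eq:eucl} give a global local limit theorem. Almost surely, for every $m$,
\[
\lim_{t\to\infty}\ \sup_{y\in\Z^d}\big(1+|y|/\sqrt t\,\big)^m\,t^{d/2}\,\big|p^\om(0,t,0,y)-k_t(y)\big|=0.
\]
Hence all quenched moments of $X_t/\sqrt t$ converge.

(iv) We do not treat equality in \eqref{eq:pq} or the endpoint $\gamma=\gamma_*$, and we do not claim a lower bound in terms of $\cD^\om$.
\end{remark}

The environments in Theorem~\ref{thm:opt} have long-range correlations in space. Once these are excluded at a fixed time, the Gaussian exponent is restored without any further assumption on the dynamics.

\begin{theorem}[Gaussian bound under spatial mixing]\label{thm:mix}
Suppose Assumption~\ref{ass:erg} holds and that $\om_0(e)$ and $1/\om_0(e)$ have moments of all orders. Suppose also that for some $p>d+1$ and $C_0<\infty$ the probability
\[
\PP\Big[(2\ell+1)^{-d}\sum_{|x|\le\ell}\big(\mu_0(x)+\nu_0(x)\big)^p>C_0^p\Big]
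\]
decays faster than any power of $\ell$. Then for every $\eps>0$ there are constants $c,C>0$ and an a.s.\ finite $T(\om)$ such that
\[
p^\om(0,t,0,y)\le C\,t^{-d/2}e^{-c|y|^2/t},\qquad t\ge T(\om),\quad|y|\le t^{1-\eps}.
\]
\end{theorem}

Given the moments, the hypothesis on spatial averages follows from Rosenthal's inequality whenever $\om_0$ has a finite range of dependence. This includes local functions of particle systems in a product equilibrium.

The upper bounds all come from one deterministic estimate, Proposition~\ref{prop:main}. It is a time-dependent counterpart of Grigor'yan's theorem that on-diagonal bounds at two points imply an off-diagonal bound between them \cite{Gr,Folz}. The proof uses Davies' exponential weights together with a time-dependent integrability exponent, a device due to Gross and Davies \cite{Gross,Davies,CKS}. A time-dependent action for uniformly elliptic operators on $\R^d$ appears in the work of Norris and Stroock \cite{NS}.

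Theorem~\ref{thm:opt} rests on a different idea. At each instant $\cL_t$ is symmetric, so one might expect the environment to be unable to transport the walk. However, consider a cell made of concentric, highly conducting loops, and move it through the lattice. In the moving frame the walk feels a drift. Fast motion around each loop averages this drift to zero and leaves only a small dispersion across the loops, as in Taylor dispersion \cite{Taylor}. The walk therefore travels with the cell. We arrange such cells in a hierarchical network, and obtain ergodic laws by superposing randomly shifted periodic patterns, in the spirit of \cite{BBT}.

\subsection{Application to the Ginzburg-Landau $\nabla\phi$ Model}
Let $d\ge3$ and let $V\in C^2(\R)$ be even with $V''\ge c_->0$. Consider the system
\[
d\phi_t(x)=-\sum_{y\sim x}V'\big(\phi_t(x)-\phi_t(y)\big)\,dt+\sqrt2\,dB_t(x),\qquad x\in\Z^d,
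\]
driven by independent Brownian motions. We start it from a stationary, shift-invariant, ergodic $\phi$-Gibbs measure $\mathfrak m$, as constructed in \cite[Section~5]{AT}. It is shown there that the conductances $\om_t(x,y):=V''(\phi_t(y)-\phi_t(x))$ satisfy Assumption~\ref{ass:erg}, and that the Helffer-Sj\"ostrand representation takes the form
\begin{equation}\label{eq:HS}
\cov_{\mathfrak m}\big(\phi_0(0),\phi_t(x)\big)=\int_t^\infty\E\big[p^\om(0,s,0,x)\big]\,ds,\qquad t\ge0.
\end{equation}
The scaling limit of this covariance is identified in \cite[Theorem~1.12]{AT} for $t$ of order $n^2$ and $|x|=O(n)$, assuming a moment of $V''$ of order greater than $2d+4$. Off-diagonal bounds give access to all smaller times, under a weaker moment condition.

\begin{theorem}\label{thm:GL}
Suppose that $\E[\om_0(e)^p]<\infty$ for all $e\in E_d$ and some $p>\max\{1+d/2,\,d-1\}$. Then, uniformly as $|x|+\sqrt t\to\infty$ with $t\ge0$,
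\[
\cov_{\mathfrak m}\big(\phi_0(0),\phi_t(x)\big)=(1+o(1))\int_t^\infty k_s(x)\,ds.
\]
\end{theorem}

For $t=0$, the two-point function of $\mathfrak m$ is thus asymptotic to the Green function of the limiting Brownian motion. By \cite[Proposition~1.15]{AT} the moment assumption holds for polynomial potentials, such as the anharmonic crystal $V(x)=x^2+\lambda x^4$, $\lambda>0$.

\subsection{Notation}
The letters $c,C$ denote positive constants that may change from line to line. Let $B(x,r):=\{y\in\Z^d:|y-x|\le r\}$. We write $\|\cdot\|_2$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $\ell^2(\Z^d)$. For a finite set $B$, or a cylinder $Q=I\times B$, the norms $\|\cdot\|_{p,B}$ and $\|\cdot\|_{p,Q}$ are the $L^p$-norms with respect to the uniform probability measure. Set
\[
\cA(Q):=\|1\vee\mu\|_{p,Q}\,\|1\vee\nu\|_{q,Q}.
\]
The Dirichlet form is $\cE_s(f):=\sum_{e\in E_d}\om_s(e)(\nabla f(e))^2$, and $\cE^B_s(f)$ is the part of this sum over edges contained in $B$.

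For a finite cube $U$, let $p^\om_U$ be the heat kernel of the walk killed on leaving $U$. It solves a finite linear system of differential equations, is sub-stochastic in both space variables, and increases to $p^\om$ as $U\uparrow\Z^d$.

\subsection{Structure of the Paper}
Section~\ref{sec:det} contains the deterministic estimate and the basic properties of $\cD^\om$. Theorems~\ref{thm:intr}, \ref{thm:eucl} and~\ref{thm:mix} are proved in Section~\ref{sec:upper}, and Theorem~\ref{thm:opt} in Section~\ref{sec:opt}. Section~\ref{sec:GL} treats the interface model.

\section{From On-Diagonal to Off-Diagonal Bounds}\label{sec:det}

In this section $\om$ is any fixed environment that is locally integrable in time.

\subsection{The Deterministic Estimate}

\begin{proposition}\label{prop:main}
Let $t>0$ and $x,y\in\Z^d$. Suppose that for some $M>0$ and $\kappa\ge0$,
\begin{equation}\label{eq:diag}
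\sup_z\,p^\om(0,s,x,z)\ \vee\ \sup_z\,p^\om(t-s,t,z,y)\le M\,(t/s)^\kappa,\qquad0<s\le t/2.
\end{equation}
Let $\psi:[0,t]\times\Z^d\to\R$ be absolutely continuous in time. Let $\Lambda\in L^1([0,t])$ be such that for a.e.\ $s$ and all finitely supported $f$,
\begin{equation}\label{eq:Lambda}
\sum_z\big(\partial_s\psi_s+w(s)\Gamma_s(\psi_s)\big)(z)\,f(z)^2-\frac{\cE_s(f)}{w(s)}\le\Lambda(s)\,\|f\|_2^2.
\end{equation}
Then
\[
p^\om(0,t,x,y)\le e^{2\kappa}M\exp\Big(-\frac{\psi_t(y)-\psi_0(x)}2+\frac12\int_0^t\Lambda(s)\,ds\Big).
\]
\end{proposition}

The proof requires the following substitute for the chain rule.

\begin{lemma}\label{lem:chain}
Let $1<r\le2$, $a,b\ge0$ and $\alpha,\beta>0$. Put $\delta:=|\log(\alpha/\beta)|$, $f_1:=(\alpha a^r)^{1/2}$ and $f_2:=(\beta b^r)^{1/2}$. Then
\[
-r\,(\alpha a^{r-1}-\beta b^{r-1})(a-b)\le-\frac{r-1}4\,(f_1-f_2)^2+\frac4{r-1}\,\Phi(\delta)\,(f_1^2+f_2^2).
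\]
\end{lemma}

\begin{proof}
By symmetry we may assume $\alpha\ge\beta$. With $\alpha':=2\alpha-\beta$ we have
\[
2(\alpha a^{r-1}-\beta b^{r-1})(a-b)=I_1+I_2,
\]
where $I_1:=\beta(a^{r-1}-b^{r-1})(a-b)$ and $I_2:=(\alpha'a^{r-1}-\beta b^{r-1})(a-b)$. The Cauchy-Schwarz inequality, applied to $\int_b^az^{r/2-1}dz$, gives
\[
I_1\ge\frac{4(r-1)}{r^2}\big(e^{-\delta/2}f_1-f_2\big)^2\ge\frac{4(r-1)}{r^2}\Big(\frac12(f_1-f_2)^2-\frac{\delta^2}4f_1^2\Big).
\]
If $I_2<0$, then $a<b$ and $\alpha'a^{r-1}>\beta b^{r-1}$. In that case
\[
1-\frac ab\le\log\frac ba\le\frac{\log(\alpha'/\beta)}{r-1}\le\frac{2\delta}{r-1},
\]
and
\[
\alpha'a^{r-1}-\beta b^{r-1}\le(\alpha'-\beta)b^{r-1}=2(e^\delta-1)\beta b^{r-1}.
\]
So in all cases $I_2\ge-4\Phi(\delta)f_2^2/(r-1)$. Multiply both bounds by $-r/2$, and use $r\le2$ and $\delta^2\le\Phi(\delta)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
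Let $U\ni x,y$ be a finite cube and $u_s:=p^\om_U(0,s,x,\cdot)$. For $0<s\le t/2$ put $r(s):=1+4/w(s)$. This increases from $r(0):=1$ to $r(t/2)=2$. Define
\[
f_s:=e^{\psi_s/2}u_s^{r(s)/2},\qquad F(s):=\|f_s\|_2^2.
\]
Since $u_s>0$ on $U$ for $s>0$, the function $F$ is locally absolutely continuous on $(0,t/2]$. It is continuous at $0$, with $F(0)=e^{\psi_0(x)}$. The forward equation and summation by parts give
\[
F'=\sum_{z\in U}\big(\partial_s\psi+r'\log u\big)f^2-r\sum_e\om_s(e)\,\nabla\big(e^\psi u^{r-1}\big)(e)\,\nabla u(e).
\]
By Lemma~\ref{lem:chain} the last term is at most $-\cE_s(f)/w+w\sum_z\Gamma_s(\psi)f^2$. So \eqref{eq:diag} and \eqref{eq:Lambda} imply
\[
F'(s)\le\Big(r'(s)\log\big(M(t/s)^\kappa\big)+\Lambda(s)\Big)F(s).
\]
We have $\int_0^{t/2}r'\,ds=1$ and
\[
\int_0^{t/2}r'(s)\log(t/s)\,ds=\log2+\int_0^\infty\frac{2v}{(1+v)^3}\,dv\le2.
\]
Therefore
\[
\sum_ze^{\psi_{t/2}(z)}p^\om_U(0,t/2,x,z)^2\le e^{2\kappa}M\exp\Big(\psi_0(x)+\int_0^{t/2}\Lambda\Big).
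\]
Now apply the same argument to $p^\om_U(t-s,t,\cdot,y)$, which solves the forward equation for the conductances $\om_{t-s}$, with the weight $-\psi_{t-s}$. Condition \eqref{eq:Lambda} is preserved under this reversal, and we obtain
\[
\sum_ze^{-\psi_{t/2}(z)}p^\om_U(t/2,t,z,y)^2\le e^{2\kappa}M\exp\Big(-\psi_t(y)+\int_{t/2}^t\Lambda\Big).
\]
The Chapman-Kolmogorov equation and the Cauchy-Schwarz inequality give the claim for $p^\om_U$. Finally let $U\uparrow\Z^d$.
\end{proof}

The functions in Definition~\ref{def:D} satisfy \eqref{eq:Lambda} with $\Lambda=0$. Hence \eqref{eq:diag} implies
\begin{equation}\label{eq:detD}
p^\om(0,t,x,y)\le e^{2\kappa}M\exp\big(-\tfrac12\cD^\om(t,x,y)\big).
\end{equation}

\subsection{The Intrinsic Action}

\begin{proposition}\label{prop:D}
\begin{enumerate}[(i)]
\item For every path $e_1,\dots,e_n$ from $x$ to $y$ and all times $0=s_0<\dots<s_n=t$,
\[
\cD^\om(t,x,y)\le\frac14\sum_{i=1}^n\Big(\int_{s_{i-1}}^{s_i}w(s)\,\om_s(e_i)\,ds\Big)^{-1}.
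\]
\item If $\om$ is static, then $\cD^\om(t,x,y)\ge c\min\{d_\om(x,y)^2/t,\ d_\om(x,y)\}$. If in addition $\om\ge1$, then $\cD^\om(t,x,y)\le d_\om(x,y)^2/(16t)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $\psi$ be admissible and let $e_i$ lead from $z$ to $z'$. Put $\delta_s:=\psi_s(z')-\psi_s(z)$, and let $\bar s$ minimise $|\delta_s|$ over $[s_{i-1},s_i]$. Use the differential inequality at $z$ before time $\bar s$ and at $z'$ after it. This gives
\[
\psi_{s_i}(z')-\psi_{s_{i-1}}(z)\le|\delta_{\bar s}|-\delta_{\bar s}^2\int_{s_{i-1}}^{s_i}w(s)\,\om_s(e_i)\,ds.
\]
Maximise the right-hand side over $\delta_{\bar s}$ and sum over $i$.

(ii) For $0\le\lambda\le1$ the function $\psi_s(z)=\lambda d_\om(x,z)-4d\lambda^2\int_0^sw$ is admissible. Optimising over $\lambda$ gives the lower bound. For the upper bound, apply (i) with $s_i-s_{i-1}$ proportional to $\om(e_i)^{-1/2}$ and use $w\ge4$.
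\end{proof}

\section{Upper Bounds under Moment Conditions}\label{sec:upper}

Throughout this section $p<\infty$ and $q$ satisfy \eqref{eq:pq}, and $p_*:=p/(p-1)$. From \eqref{eq:gamma} we get
\begin{equation}\label{eq:theta}
\frac1p+\frac\theta q=\frac{2\theta}d<1-\theta.
\end{equation}

\subsection{On-Diagonal Bound}

\begin{lemma}\label{lem:diag}
Let $q<\infty$. There are $C$ and $\kappa$, depending only on $d,p,q$, such that the following holds. Let $t\ge1$ and $y\in\Z^d$, and put $R:=|y|\vee\sqrt t$ and $K:=R/\sqrt t$. Then \eqref{eq:diag} holds for $x=0$ with
\[
M=C\,t^{-d/2}\Big(K\,\cA\big([0,t]\times B(0,2R)\big)\Big)^\kappa.
\]
\end{lemma}

\begin{proof}
We use the maximal inequality \cite[Theorem~2.7]{ACS}. Let $Q_\sigma$ be the product of $[t-\sigma n^2,t]$ and the ball of radius $\sigma n$ around $y$ in the graph distance. Let $u\ge0$ solve $\partial_su=\cL_su$ on $Q_1$. If $1/2\le\sigma'<\sigma\le1$ and $\sigma-\sigma'>4n^{-1/(d+2)}$, the inequality states that
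\[
\max_{Q_{\sigma'}}u\le C\Big(\frac{\cA(Q_1)}{(\sigma-\sigma')^2}\Big)^{\kappa_0}\|u\|_{2p_*,Q_\sigma},
\]
with $C$ and $\kappa_0$ depending only on $d,p,q$.

We iterate it as in \cite[Proposition~4.1]{AT}. Let $s\ge1$ and $n=\lfloor\sqrt s\rfloor$, and take $u=p^\om_U(t-s,\cdot,z,\cdot)$ for a large cube $U$. Then $u\le1$ and $\|u\|_{1,Q_\sigma}\le Cn^{-d}$. Put $\sigma_k:=1-2^{-k-1}$, $a_k:=n^d\max_{Q_{\sigma_k}}u$ and $\vartheta:=1/(2p_*)$. Then
\[
a_k\le C\big(4^k\cA(Q_1)\big)^{\kappa_0}a_{k+1}^{1-\vartheta},\qquad0\le k<k_n,
\]
where $k_n\ge c\log n-C$. Since $a_{k_n}\le n^d$ and $(1-\vartheta)^{k_n}\log n$ is bounded, it follows that $a_0\le C\cA(Q_1)^{\kappa_0/\vartheta}$. Therefore
\[
\sup_zp^\om(t-s,t,z,y)\le C\,s^{-d/2}\cA(Q_1)^{\kappa_0/\vartheta}.
\]
By time reversal the same bound holds for $\sup_zp^\om(0,s,0,z)$, with the corresponding cylinder at $(0,0)$.

For $s\le t/2$ both cylinders lie in $[0,t]\times B(0,2R)$, and they fill a fraction at least $cK^{-d}(s/t)^{1+d/2}$ of it. This proves the claim for $s\ge1$. For $s<1$, use $p^\om\le1\le t^{-d/2}(t/s)^{d/2}$.
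\end{proof}

\subsection{Spectral Estimate}
For the Euclidean bound we take $\psi$ linear in $|z|$, and absorb the large values of $\Gamma_s(\psi)$ into the Dirichlet form in \eqref{eq:Lambda}. In this subsection we require $q<\infty$ if $d=2$.

\begin{lemma}\label{lem:spec}
Let $B$ be a ball of integer radius $R\ge1$. Let $\lambda\ge1/R$ and $w\ge1$. Then for every $f$,
\[
2w\lambda^2\sum_B\mu_sf^2\le\frac{\cE^B_s(f)}w+\frac C{R^2}\Big(\lambda^2R^2\,w^{1+\theta}\,\|1\vee\mu_s\|_{p,B}\,\|1\vee\nu_s\|_{q,B}^\theta\Big)^{\frac1{1-\theta}}\sum_Bf^2.
\]
\end{lemma}

\begin{proof}
Define $m$ and $m^*$ by $\frac1m=\frac12+\frac1{2q}$ and $\frac1{m^*}=\frac1m-\frac1d$. Then $1\le m<d$. The Sobolev-Poincar\'e inequality on the cube $B$, followed by H\"older's inequality, gives
\[
\|f\|_{m^*,B}^2\le CR^2\Big(\frac1{|B|}\sum_{e\subset B}|\nabla f(e)|^m\Big)^{2/m}+C\|f\|_{2,B}^2\le CR^2\|\nu_s\|_{q,B}\frac{\cE^B_s(f)}{|B|}+C\|f\|_{2,B}^2.
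\]
By \eqref{eq:theta} we have $\frac1{2p_*}=\frac\theta{m^*}+\frac{1-\theta}2$, so that $\|f\|_{2p_*,B}\le\|f\|_{m^*,B}^\theta\|f\|_{2,B}^{1-\theta}$. Writing $S:=\sum_Bf^2$, we obtain
\[
\sum_B\mu_sf^2\le|B|\,\|\mu_s\|_{p,B}\|f\|_{2p_*,B}^2\le C\|\mu_s\|_{p,B}\Big(\big(R^2\|\nu_s\|_{q,B}\,\cE^B_s(f)\big)^\theta S^{1-\theta}+S\Big).
\]
Multiply by $2w\lambda^2$ and apply Young's inequality in the form
\[
Y(\cE/w)^\theta S^{1-\theta}\le\cE/w+Y^{1/(1-\theta)}S.
\]
The remaining term $Cw\lambda^2\|\mu_s\|_{p,B}S$ is dominated by the last term in the statement, because $\lambda R\ge1$ and $w\ge1$.
\end{proof}

\begin{proposition}\label{prop:eucl}
Let $t>0$ and $y\ne0$, and suppose that \eqref{eq:diag} holds for $x=0$. Put $\cA:=\cA([0,t]\times B(0,|y|))$. Then, with $c$ and $C$ depending only on $d,p,q,\kappa$,
\[
p^\om(0,t,0,y)\le CM\exp\Big(-c\min\Big\{\Big(\frac{|y|^2}t\Big)^{\gamma_*}\cA^{-\frac1{1+\theta}},\ |y|\Big\}\Big).
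\]
\end{proposition}

\begin{proof}
Let $R:=|y|$ and $B:=B(0,R)$. For $1\le n\le R$ put $\lambda:=n/R$ and
\begin{equation}\label{eq:psi}
\psi(z):=\lambda\,(|z|\wedge|y|),\qquad\text{so that}\qquad\Gamma_s(\psi)\le2\lambda^2\mu_s\mathbf 1_{B(0,|y|)}.
\end{equation}
By Lemma~\ref{lem:spec}, condition \eqref{eq:Lambda} holds with
\[
\Lambda(s)=CR^{-2}\Big(n^2\,w(s)^{1+\theta}\,\|1\vee\mu_s\|_{p,B}\,\|1\vee\nu_s\|_{q,B}^\theta\Big)^{1/(1-\theta)}.
\]
By \eqref{eq:theta} we have $\frac1{p(1-\theta)}+\frac\theta{q(1-\theta)}<1$. Since $\int_0^tw^m=C_mt$ for every $m$, H\"older's inequality in time gives $\int_0^t\Lambda\le CtR^{-2}(n^2\cA)^{1/(1-\theta)}$. Proposition~\ref{prop:main} now yields
\[
p^\om(0,t,0,y)\le CM\exp\Big(-\frac n2+C\frac t{R^2}\,(n^2\cA)^{1/(1-\theta)}\Big).
\]
Choose $n=\min\{c(R^2/t)^{\gamma_*}\cA^{-1/(1+\theta)},R\}$ with $c$ small. Then the exponent is at most $-n/4$. If this value of $n$ is less than $1$, the claim follows from Proposition~\ref{prop:main} with $\psi=0$.
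\end{proof}

\subsection{Proofs of the Upper Bounds}

\begin{proof}[Proof of Theorems~\ref{thm:intr} and~\ref{thm:eucl}]
Since \eqref{eq:pq} is an open condition, we may replace $p$ and $q$ by strictly smaller finite exponents for which it still holds and $\gamma_*>\gamma$. Then $(1\vee\mu_0(0))^p$ and $(1\vee\nu_0(0))^q$ lie in $L^r(\PP)$ for some $r>1$.

For such a function $g$, the averages of $g\circ\tau_{s,x}$ over $[0,t]\times B(0,R)$ converge a.s.\ as $t$ and $R$ tend to infinity independently. This is the multiparameter ergodic theorem \cite[Section~6.1]{Krengel}, applied to $\int_0^1g\circ\tau_{s,0}\,ds$. The limit is invariant under all shifts, so it equals $\E[g]$. Hence there are a constant $C$ and an a.s.\ finite $T(\om)\ge1$ such that
\[
\cA\big([0,t]\times B(0,R)\big)\le C,\qquad t\ge T(\om),\quad R\ge\sqrt t.
\]
By Lemma~\ref{lem:diag}, for $t\ge T(\om)$ and all $y$,
\begin{equation}\label{eq:M}
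\text{\eqref{eq:diag} holds for $x=0$ with }M=Ct^{-d/2}K^\kappa,\qquad K=1\vee(|y|/\sqrt t).
\end{equation}
If $|y|\le\sqrt t$, then \eqref{eq:eucl} follows from Proposition~\ref{prop:main} with $\psi=0$. Otherwise it follows from Proposition~\ref{prop:eucl}. Here the factor $K^\kappa$ is absorbed by the exponential, since $K\le|y|$.

Finally, \eqref{eq:detD} and \eqref{eq:M} give $p^\om(0,t,0,y)\le Ct^{-d/2}K^\kappa e^{-\cD^\om(t,0,y)/2}$. The geometric mean of this bound and \eqref{eq:eucl} proves Theorem~\ref{thm:intr}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mix}]
The pair $(p,p)$ satisfies \eqref{eq:pq}, and \eqref{eq:M} holds. So it suffices to consider $\sqrt t\le|y|\le t^{1-\eps}$. Put $Y_s(z,\ell):=\|\mu_s+\nu_s\|_{p,B(z,\ell)}\ge1$ and $m:=(1+\theta)/(1-\theta)$, and define
\[
Z_L(s):=\sup\big\{Y_s(z,\ell)^{2m}\,\mathbf 1_{\{Y_s(z,\ell)>C_0\}}:\ \ell\ge L,\ |z|\le\ell^{2/\eps}\big\}.
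\]
All moments of $Y_0(0,\ell)$ are bounded in $\ell$. So a union bound and the Cauchy-Schwarz inequality show that $\E[Z_L(0)]$ is finite and tends to $0$ as $L\to\infty$. By Birkhoff's theorem, $t^{-1}\int_0^tZ_L(s)\,ds$ converges a.s.\ to a conditional expectation of $Z_L(0)$, and these limits decrease to $0$ as $L\to\infty$. Hence a.s.\ $\int_0^tZ_{t^\eps}(s)\,ds\le t$ for all large $t$.

Take $\psi$ as in \eqref{eq:psi}, with $\lambda:=c_1|y|/t$ for a small $c_1\le1$. Put $\ell:=\lceil1/\lambda\rceil\ge t^\eps$. Tile $\Z^d$ by balls of radius $\ell$, and apply Lemma~\ref{lem:spec} in each tile that meets $B(0,|y|)$. For large $t$ the centres of these tiles satisfy $|z|\le\ell^{2/\eps}$. Since $1\le\lambda\ell\le2$, summing over the tiles gives \eqref{eq:Lambda} with
\[
\Lambda(s)=C\lambda^2w(s)^m\big(1+Z_{t^\eps}(s)^{1/2}\big).
\]
By the Cauchy-Schwarz inequality $\int_0^t\Lambda\le C\lambda^2t$, with $C$ independent of $c_1$. For small $c_1$, Proposition~\ref{prop:main} gives $p^\om(0,t,0,y)\le Ct^{-d/2}K^\kappa e^{-cK^2}$, which implies the claim.
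\end{proof}

\section{Optimality of the Exponent and the Moment Condition}\label{sec:opt}

\subsection{Moving Cells}
We describe a cell that moves in the direction $e_1$. The other coordinate directions are obtained by lattice symmetries. For $z\in\Z^d$ put
\[
\varrho_z(x):=|x_1-z_1|\vee|x_2-z_2|.
\]
A \emph{loop} around $z$ is a set on which $\varrho_z$ and $x_3,\dots,x_d$ take prescribed values. If $\varrho_z=r\ge1$ on it, the loop is a cycle of length $8r$.

Fix integers $\ell\ge4$ and $L\ge1$, and numbers $\tau,A,b>0$. The \emph{cell} at $z$ is the set of edges with an endpoint in $B(z,2\ell)$. It is \emph{idle} if all its edges have conductance $b$. It is \emph{active} if the edges joining two points of the same loop around $z$ have conductance $A$, and all its other edges have conductance $b$.

A \emph{trip} from $z$ lasts for a time $2\tau$. The cell at $z$ is first idle for a time $\tau$. Then, for $k=0,\dots,L-1$ in turn, the cell at $z+ke_1$ is active for a time $h:=\tau/L$. During each of these $L+1$ periods the conductances outside the current cell are arbitrary, subject to being bounded and constant in time.

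\begin{lemma}[Transport by a cell]\label{lem:cell}
There are $\eps_0,c_0\in(0,1)$, depending only on $d$, such that the following holds. Suppose that
\begin{equation}\label{eq:cell}
b=\frac{\eps_0\ell^2}\tau,\qquad A\ge\frac{L^2}{\eps_0\tau},\qquad L\le\eps_0\ell^2,
\end{equation}
and that a trip from $z$ begins at time $s$. Then for all $x\in B(z,\ell)$ and $0\le j\le L$,
\[
P^\om_{s,x}\big[X_{s+\tau+jh}\in B(z+je_1,\ell)\big]\ge c_0.
\]
\end{lemma}

\begin{proof}
Fix a smooth function $g:[0,\infty)\to[0,1]$ with $g=1$ on $[0,1/2]$ and $g=0$ on $[1,\infty)$. With $z_{(k)}:=z+ke_1$, let
\[
F_k(x):=g\big(\varrho_{z_{(k)}}(x)/\ell\big)\prod_{i\ge3}g\big(|x_i-z_i|/\ell\big).
\]
This function is supported in $B(z_{(k)},\ell)$ and constant on the loops around $z_{(k)}$. Moreover $|\nabla F_k|\le C/\ell$ and $c\ell^d\le\|F_k\|_2^2\le C\ell^d$.

\emph{Step 1: the active periods.} Measure time from $s+\tau$, and let $u$ solve $\partial_tu=\cL_tu$ with $u_0=F_0$. We claim that, for $\eps_0$ small enough,
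\begin{equation}\label{eq:overlap}
\langle u_{jh},F_j\rangle\ge\tfrac12\|F_0\|_2^2,\qquad0\le j\le L.
\end{equation}
Put $D_k:=\int_{kh}^{(k+1)h}\cE_t(u_t)\,dt$. The energy identity gives $\|u_t\|_2\le\|F_0\|_2$ and $\sum_kD_k\le\|F_0\|_2^2/2$. During the $k$th active period, $\nabla F_k$ vanishes on all edges of the cell that lie in a loop, so $\cE_t(F_k)\le Cb\ell^{d-2}$. Hence
\begin{equation}\label{eq:step1}
\big|\langle u_{(k+1)h}-u_{kh},F_k\rangle\big|\le C\big(bh\ell^{d-2}D_k\big)^{1/2}.
\end{equation}

Next let $v:=u_{(k+1)h}$ and $G:=F_{k+1}-F_k$. Then $G$ is supported in $B:=B(z_{(k)},\ell+1)$, and $\|G\|_2\le C\ell^{d/2-1}$. Let $\Pi$ be the orthogonal projection in $\ell^2(B)$ that averages over each loop around $z_{(k)}$. The generator is constant during the period, so $\cE_t(u_t)$ is non-increasing there, and the Dirichlet energy of $v$ is at most $D_k/h$. The Poincar\'e inequality on each loop then gives
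\[
\sum_B(v-\Pi v)^2\le\frac{C\ell^2D_k}{Ah}.
\]

On a loop of radius $r\ge1$ around $z_{(k)}$, the function $\varrho_{z_{(k+1)}}$ equals $r+1$ at $2r+1$ points, $r-1$ at $2r-1$ points, and $r$ at all other points. With $g_r:=g(r/\ell)$, we therefore have on this loop
\[
|\Pi G|\le\frac{\big|2r\,(g_{r+1}-2g_r+g_{r-1})+g_{r+1}-g_{r-1}\big|}{8r}\le\frac C{\ell^2}.
\]
Here we used that the numerator vanishes unless $r\ge\ell/2-1$. On loops of radius $0$ we have $G=0$. Consequently
\begin{equation}\label{eq:step2}
|\langle v,G\rangle|\le|\langle v-\Pi v,G\rangle|+|\langle v,\Pi G\rangle|\le C\Big(\frac{\ell^dD_k}{Ah}\Big)^{1/2}+C\ell^{d-2}.
\end{equation}
Sum \eqref{eq:step1} and \eqref{eq:step2} over $k<j$, and use $\sum_kD_k^{1/2}\le C(L\ell^d)^{1/2}$. This yields
\[
\big|\langle u_{jh},F_j\rangle-\|F_0\|_2^2\big|\le C\ell^d\bigg(\Big(\frac{b\tau}{\ell^2}\Big)^{1/2}+\Big(\frac{L^2}{A\tau}\Big)^{1/2}+\frac L{\ell^2}\bigg)\le C\eps_0^{1/2}\ell^d.
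\]
Fixing $\eps_0$ small enough, we obtain \eqref{eq:overlap}.

\emph{Step 2: the idle period.} Until it leaves $B(z,2\ell)$, the walk is a simple random walk with conductance $b$, and $b\tau=\eps_0\ell^2$. The standard lower bound for the killed heat kernel gives
\[
p^\om(s,s+\tau,x,\cdot)\ge c\ell^{-d}F_0,\qquad x\in B(z,\ell).
\]
The evolution preserves positivity, and $0\le F_j\le\mathbf 1_{B(z_{(j)},\ell)}$. So the probability in the statement is at least $c\ell^{-d}\langle u_{jh},F_j\rangle$, and \eqref{eq:overlap} completes the proof.
\end{proof}

\subsection{Construction of Ergodic Environments}
A \emph{programme} of duration $S$ and period $\rho\in2\mathbb N$ is a deterministic environment on $[0,S)$ that is invariant under translations by $\rho\Z^d$ and takes finitely many values. We write $\langle\!\langle\cdot\rangle\!\rangle$ for the average over the edges in one period. When $q=\infty$, the terms with exponent $-q$ below are to be omitted, and we require instead that all programmes have a common positive lower bound.

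\begin{lemma}\label{lem:embed}
For $k\ge1$ let $\om^{(k)}$ be a programme of duration $S_k$ and period $\rho_k\ge k$. Suppose that $2^kS_k\le T_k\le S_{k+1}$ and
\begin{equation}\label{eq:sum}
\sum_k\frac1{T_k}\int_0^{S_k}\big\langle\!\big\langle(\om^{(k)}_s)^p+(\om^{(k)}_s)^{-q}\big\rangle\!\big\rangle\,ds<\infty.
\end{equation}
Then there is a law $\PP$ satisfying Assumption~\ref{ass:erg} and \eqref{eq:mom} with the following property. Almost surely, for all large $k$, there are $s_k\in[T_k,2T_k)$ and $z_k\in\Z^d$ such that
\[
\om_{s_k+s}(z_k+e)=\om^{(k)}_s(e),\qquad0\le s<S_k,\quad e\in E_d,
\]
and such that $z_k+\rho_k(\Z+\frac12)^d$ does not meet $B(0,\rho_k/k)$.
\end{lemma}

\begin{proof}
Let $(\xi_k,z_k)$ be independent and uniform on $(\R/T_k\Z)\times(\Z/\rho_k\Z)^d$. The \emph{windows} of level $k$ are the intervals of length $S_k$ that begin at the points of $\xi_k+T_k\Z$. At time $t$, consider the largest $k$ for which $t$ lies in a window of level $k$. Let $\om_t$ be given by $\om^{(k)}$, started at the beginning of that window and translated by $z_k$. If there is no such $k$, or if there are infinitely many, put $\om_t\equiv1$. This environment is stationary, and \eqref{eq:sum} implies \eqref{eq:mom}.

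The probability that a window of some level $j>k$ meets $[0,3T_k]$ is at most
\[
\sum_{j>k}\frac{S_j+3T_k}{T_j}\le4\cdot2^{-k}.
\]
The probability that $z_k+\rho_k(\Z+\frac12)^d$ meets $B(0,\rho_k/k)$ is at most $(3/k)^d$. Both bounds are summable. By the Borel-Cantelli lemma the stated property holds a.s., where $s_k$ is the point of $\xi_k+T_k\Z$ in $[T_k,2T_k)$.

The shift variables live on a compact metrisable group, on which $\R\times\Z^d$ acts by translations. Almost every ergodic component of its Haar measure satisfies \eqref{eq:mom} and gives full measure to the property above. Let $\PP$ be the law of $\om$ under one such component.
\end{proof}

Our programmes consist of trips and of \emph{free periods}, during which $\om\equiv1$ for a time $\sigma^2$. All edges outside the current cells have conductance $1$. If $1\le\ell\le\sigma$ and $|x-z|\le\sigma$, then by the local limit theorem for the simple random walk,
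\begin{equation}\label{eq:free}
\text{a free period takes the walk from $x$ into $B(z,\ell)$ with probability }\ge c\,(\ell/\sigma)^d.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:opt}}
We first check that the tail bounds contradict \eqref{eq:eucl}. Summing \eqref{eq:eucl} over $y$ for $\gamma\le1$ gives
\[
P^\om_{0,0}\big[|X_t|\ge K\sqrt t\,\big]\le Ce^{-cK^{2\gamma}}+Ce^{-c\sqrt t},\qquad K\ge1.
\]
The second term is negligible for $t\ge e^K$. So it remains to prove the tail bounds and the failure of \eqref{eq:llt}.

\begin{proof}[Proof of (i)]
Fast cells must be sparse, so the walk will use a sequence of slower and denser cells to reach them. Put $\beta:=d/(2q-d)$, with $\beta:=0$ if $q=\infty$. Then
\begin{equation}\label{eq:beta}
(1+\beta)\,d/2=p\theta,\qquad\text{and}\qquad q\beta=p\theta\quad\text{if }q<\infty.
\end{equation}

\emph{Step 1: the programme.} Let $n$ be a large integer, and let $J$ be the largest integer with $4^J\le n^{1/\gamma_*}$. Let $\sigma$ be a multiple of $2n$ that is sufficiently large in terms of $n$, and put $\tau:=\sigma^2/n$. For $m\ge1$ and $1\le i\le d+1$ define $\lambda_m:=2^m\sigma$ and
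\[
G_{m,i}:=\big(\lambda_{m+1}(\Z+\tfrac12)\big)^{i-1}\times\big(\lambda_m(\Z+\tfrac12)\big)^{d+1-i}.
\]
Thus $G_{m,d+1}=G_{m+1,1}$. For $i\le d$, each $z\in G_{m,i}$ has a unique point $z'\in G_{m,i+1}$ with $z'-z=\pm\frac12\lambda_me_i$. For $1\le m\le J$ set
\[
N_m:=n4^m,\qquad\ell_m:=\big\lceil(\tau N_m^{-\beta})^{1/2}\big\rceil,\qquad L_m:=\frac{\lambda_m-\sigma}{2n},
\]
and
\[
b_m:=\frac{\eps_0\ell_m^2}\tau,\qquad A_m:=1\vee\frac{L_m^2}{\eps_0\tau}.
\]
For fixed $n$ and $m$, both $\ell_m$ and $L_m$ are of order $\sigma$. Hence \eqref{eq:cell} holds when $\sigma$ is large.

The programme runs through the pairs $(m,i)$, $1\le m\le J$, $1\le i\le d$, in lexicographic order. For each pair there is a free period, followed by a \emph{ride}. In the ride, one cell starts from each $z\in G_{m,i}$ and makes $n$ consecutive trips towards $z'$, with parameters $\ell_m,L_m,\tau,A_m,b_m$. All cells move simultaneously, and each stops at distance $\sigma/2$ from its target $z'$. Their centres stay at distance at least $\sigma$ from one another. Since $\ell_m\le\sigma n^{-1/2}+1$, the cells never overlap. The programme has duration $S=3dJ\sigma^2$ and period $\rho=\lambda_{J+1}$.

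\emph{Step 2: moments.} The inequality $4^m\le n^{(1+\theta)/(1-\theta)}$ is equivalent to $4^m/n\le N_m^\theta$. Therefore
\[
A_m\le CN_m^\theta,\qquad\eps_0N_m^{-\beta}\le b_m\le CN_m^{-\beta}.
\]
During a ride with index $m$, the fraction of edges that belong to cells is at most
\[
C(\ell_m/\lambda_m)^d\le CN_m^{-(1+\beta)d/2}.
\]
By \eqref{eq:beta} we get $\langle\!\langle\om_s^p+\om_s^{-q}\rangle\!\rangle\le C$ at all times, with $C$ independent of $n$ and $\sigma$. If $q=\infty$, then $\om\ge\eps_0$.

\emph{Step 3: transport.} Suppose that the walk is within distance $\sigma$ of some $z\in G_{m,i}$ at the start of stage $(m,i)$. By \eqref{eq:free} it is in $B(z,\ell_m)$ at the end of the free period with probability at least $c(\ell_m/\sigma)^d\ge n^{-C}$. By Lemma~\ref{lem:cell}, applied $n$ times, it then follows the cell to the end of the ride with probability at least $c_0^n$. In that case it ends within distance $\sigma$ of $z'\in G_{m,i+1}$.

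Every point of $\Z^d$ is within distance $\sigma$ of $G_{1,1}$, and there are $dJ\le C\log n$ stages. So from any starting point, with probability at least $e^{-Cn\log n}$, the walk ends the programme within distance $\sigma$ of $G_{J+1,1}=\rho(\Z+\frac12)^d$.

\emph{Step 4: conclusion.} Let $\om^{(k)}$ be this programme with $n=n_k:=2^{k^2+k_0}$, where $k_0$ is a large constant. Put
\[
T_k:=2^kS_k,\qquad K_k:=\frac{\rho_k}{2k\sqrt{3T_k}}.
\]
The number $K_k$ does not depend on $\sigma=\sigma_k$, and $K_k^2=n_k^{1/\gamma_*+o(1)}$. Choose $\sigma_k$ recursively, so large that $S_k\ge T_{k-1}$ and $T_k\ge e^{K_k}$. By Step~2, condition \eqref{eq:sum} holds, so Lemma~\ref{lem:embed} applies.

Let $t_k:=s_k+S_k\in[T_k,3T_k]$. By the Markov property at time $s_k$ and Step~3, for all large $k$ we have
\[
|X_{t_k}|\ge\rho_k/k-\sigma_k\ge K_k\sqrt{t_k}
\]
with $P^\om_{0,0}$-probability at least $e^{-Cn_k\log n_k}=\exp(-K_k^{2\gamma_*+o(1)})$.
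\end{proof}

\begin{proof}[Proof of (ii)]
We first choose $\beta\ge0$ such that
\[
a:=1+(1+\beta)\,d/2>\max\{p,\beta q\}.
\]
If $q=\infty$, take $\beta=0$ and interpret $\beta q$ as $0$. If $q\le d/2$, any large $\beta$ will do. Otherwise take $\beta$ slightly smaller than $(1+d/2)/(q-d/2)$. At that value $a=\beta q=(1+d/2)/(1-\frac d{2q})$, which exceeds $p$ by assumption.

\emph{Step 1: the programme.} At level $k$ put $\eta:=2^{-Nk}$, where $N$ is a large constant, and let $\sigma=\sigma_k$ be a large integer. Set
\[
T_k:=4^k\sigma^2,\qquad\tau:=\eta\sigma^2,\qquad\ell:=\lceil(\eta^\beta\tau)^{1/2}\rceil,\qquad L:=8^k\sigma,
\]
and let $b:=\eps_0\ell^2/\tau$ and $A:=L^2/(\eps_0\tau)$. For large $\sigma$, condition \eqref{eq:cell} holds and $4\ell+4<\sigma$.

The programme is a free period followed by one simultaneous trip of cells starting from all $z\in\sigma\Z^d$. A cell moves in the direction $e_1$ if $z_2/\sigma$ is even, and in the direction $-e_1$ otherwise. The period is $2\sigma$ and the duration is at most $2\sigma^2\le2^{-k}T_k$. The $k$th term in \eqref{eq:sum} is at most
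\[
C4^{-k}+C\,\frac\tau{T_k}\Big(\frac\ell\sigma\Big)^d(A^p+b^{-q})\le C4^{-k}+C\eta^a\big(64^{kp}\eta^{-p}+\eta^{-\beta q}\big).
\]
This is summable if $N$ is large. Put $K_k:=4^{k-1}$, and choose $\sigma_k$ so large that $S_k\ge T_{k-1}$ and $T_k\ge e^{K_k}$. Then Lemma~\ref{lem:embed} applies.

\emph{Step 2: the tail bound.} Let $t_k:=s_k+S_k\le3T_k$. Wherever the walk is at time $s_k$, cells of both directions start within distance $\sigma$ of it. Choose one whose direction agrees with the sign of the first coordinate of $X_{s_k}$. By \eqref{eq:free} and Lemma~\ref{lem:cell}, the walk enters this cell and follows it with probability at least $c(\ell/\sigma)^d\ge K_k^{-C}$ for large $k$. In that case $|X_{t_k}|\ge L/2\ge K_k\sqrt{t_k}$.

\emph{Step 3: failure of the local limit theorem.} Suppose that \eqref{eq:llt} holds for some $\om$ with the property in Lemma~\ref{lem:embed}. Then there is $c_1>0$ such that, for all large $k$,
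\[
p^\om(0,s_k,0,\cdot)\ge c_1T_k^{-d/2}\qquad\text{on }B(0,\sqrt{T_k}).
\]
Take a cell that starts at a point $z$ with $|z|\le\sigma$. Apply \eqref{eq:free} to all starting points in $B(z,\sigma)$. This shows that, after the free period, the walk is in $B(z,\ell)$ with probability at least $cc_1\ell^dT_k^{-d/2}$.

Now fix $H>0$, and apply Lemma~\ref{lem:cell} with $j=\lceil H\sqrt{T_k}\rceil$, which is at most $L$ for large $k$. We find $t\in[T_k,3T_k]$ and $y$ with $|y|=(H+o(1))\sqrt{T_k}$ such that
\[
p^\om(0,t,0,y)\ge c_2T_k^{-d/2},
\]
where $c_2>0$ does not depend on $H$ or $k$. Since $k_t(x)\to0$ as $|x|\to\infty$, uniformly in $t\in[1,3]$, this contradicts \eqref{eq:llt} if $H$ is large.
\end{proof}

\section{Application to the Ginzburg-Landau $\nabla\phi$ Model}\label{sec:GL}

If $\om\ge c_->0$, the Nash inequality gives the deterministic bound
\begin{equation}\label{eq:nash}
p^\om(s,t,x,y)\le C\big(1\vee(t-s)\big)^{-d/2},
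\end{equation}
see \cite{CKS} or \cite[Lemma~5.8]{AT}. We combine it with Proposition~\ref{prop:eucl} to get an annealed off-diagonal estimate.

\begin{proposition}\label{prop:ann}
Let $d\ge3$, and suppose Assumptions~\ref{ass:erg} and~\ref{ass:mom} hold with $q=\infty$. Then for all $t>0$ and $y\ne0$,
\[
\E\big[p^\om(0,t,0,y)\big]\le C(1\vee t)^{-d/2}\Big(\big(\sqrt t/|y|\big)^{2p-d}+e^{-c|y|}\Big).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:nash}, condition \eqref{eq:diag} holds with $M=C(1\vee t)^{-d/2}$ and $\kappa=d/2$. Put $K:=|y|/\sqrt t$. The first argument of the minimum in Proposition~\ref{prop:eucl} equals $(K^{2(1-\theta)}/\cA)^{1/(1+\theta)}$. Since $\exp(-cx^{1/(1+\theta)})\le Cx^{-p}$ for $x>0$, we obtain
\[
p^\om(0,t,0,y)\le CM\big(\cA^pK^{-2p(1-\theta)}+e^{-c|y|}\big).
\]
Here $2p(1-\theta)=2p-d$, and $\E[\cA^p]\le C$ by stationarity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GL}]
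Assumption~\ref{ass:mom} holds with $q=\infty$. Put $n:=|x|+\sqrt t$ and fix $\delta\in(0,1/4)$. We split the integral in \eqref{eq:HS} at $s=\delta n^2$ and at $s=n^2/\delta$.

By \eqref{eq:nash}, the convergence in \eqref{eq:llt} also holds in $L^1(\PP)$. So on the middle range we may replace $\E[p^\om(0,s,0,x)]$ by $k_s(x)$, at the cost of an error $o(n^{2-d})$. Again by \eqref{eq:nash}, the range $s>n^2/\delta$ contributes at most $C\delta^{d/2-1}n^{2-d}$.

The range $s<\delta n^2$ is present only if $t<\delta n^2$, and then $|x|\ge n/2$. By Proposition~\ref{prop:ann}, and because $p>d-1$, it contributes at most
\[
Cn^{d-2p}\int_0^{\delta n^2}s^{p-d}\,ds+Ce^{-cn}\le C\delta^{p-d+1}n^{2-d}+Ce^{-cn}.
\]
The same bounds hold for the integrals of $k_s(x)$ over the two outer ranges. Finally, $\int_t^\infty k_s(x)\,ds\ge cn^{2-d}$. The claim follows by letting first $n\to\infty$ and then $\delta\to0$.
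\end{proof}

\begin{thebibliography}{99}

\bibitem{ACSY} S.~Andres, X.~Chen, M.~Slowik and K.~Yin. Anchored Nash inequalities and heat kernel bounds for a class of random conductance models with long-range jumps. arXiv:2607.14718, 2026.

\bibitem{ACDS} S.~Andres, A.~Chiarini, J.-D. Deuschel and M.~Slowik. Quenched invariance principle for random walks with time-dependent ergodic degenerate weights. \emph{Ann. Probab.} 46, 2018.

\bibitem{ACS} S.~Andres, A.~Chiarini and M.~Slowik. Quenched local limit theorem for random walks among time-dependent ergodic degenerate weights. \emph{Probab. Theory Related Fields} 179, 2021. arXiv:2001.10740.

\bibitem{ADS} S.~Andres, J.-D. Deuschel and M.~Slowik. Heat kernel estimates and intrinsic metric for random walks with general speed measure under degenerate conductances. \emph{Electron. Commun. Probab.} 24, 2019.

\bibitem{AT} S.~Andres and P.~A. Taylor. Local limit theorems for the random conductance model and applications to the Ginzburg-Landau $\nabla\phi$ interface model. \emph{J. Stat. Phys.} 182, 2021.

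\bibitem{BBT} M.~Barlow, K.~Burdzy and \'A.~Tim\'ar. Comparison of quenched and annealed invariance principles for random conductance model. \emph{Probab. Theory Related Fields} 164, 2016.

\bibitem{BD} M.~T. Barlow and J.-D. Deuschel. Invariance principle for the random conductance model with unbounded conductances. \emph{Ann. Probab.} 38, 2010.

\bibitem{BS} P.~Bella and M.~Sch\"affner. Non-uniformly parabolic equations and applications to the random conductance model. \emph{Probab. Theory Related Fields} 182, 2022.

\bibitem{CKS} E.~A. Carlen, S.~Kusuoka and D.~W. Stroock. Upper bounds for symmetric Markov transition functions. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 23, 1987.

\bibitem{Davies} E.~B. Davies. Explicit constants for Gaussian upper bounds on heat kernels. \emph{Amer. J. Math.} 109, 1987.

\bibitem{DD} T.~Delmotte and J.-D. Deuschel. On estimating the derivatives of symmetric diffusions in stationary random environment, with applications to $\nabla\phi$ interface model. \emph{Probab. Theory Related Fields} 133, 2005.

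\bibitem{DF} J.-D. Deuschel and R.~Fukushima. Quenched tail estimate for the random walk in random scenery and in random layered conductance. \emph{Stochastic Process. Appl.} 129, 2019.

\bibitem{DKS} J.-D. Deuschel, T.~Kumagai and M.~Slowik. Gradient estimates of the heat kernel for random walks among time-dependent random conductances. Preprint, 2023.

\bibitem{Folz} M.~Folz. Gaussian upper bounds for heat kernels of continuous time simple random walks. \emph{Electron. J. Probab.} 16, 2011.

\bibitem{GOS} G.~Giacomin, S.~Olla and H.~Spohn. Equilibrium fluctuations for $\nabla\varphi$ interface model. \emph{Ann. Probab.} 29, 2001.

\bibitem{Gr} A.~Grigor'yan. Gaussian upper bounds for the heat kernel on arbitrary manifolds. \emph{J. Differential Geom.} 45, 1997.

\bibitem{Gross} L.~Gross. Logarithmic Sobolev inequalities. \emph{Amer. J. Math.} 97, 1975.

\bibitem{Krengel} U.~Krengel. \emph{Ergodic Theorems}. De Gruyter, Berlin, 1985.

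\bibitem{MO} J.-C. Mourrat and F.~Otto. Anchored Nash inequalities and heat kernel bounds for static and dynamic degenerate environments. \emph{J. Funct. Anal.} 270, 2016.

\bibitem{NS} J.~R. Norris and D.~W. Stroock. Estimates on the fundamental solution to heat flows with uniformly elliptic coefficients. \emph{Proc. London Math. Soc.} 62, 1991.

\bibitem{Taylor} G.~I. Taylor. Dispersion of soluble matter in solvent flowing slowly through a tube. \emph{Proc. Roy. Soc. London Ser. A} 219, 1953.

\end{thebibliography}

\end{document}
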